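\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\weight}{\operatorname{weight}}
\newcommand{\cs}{\operatorname{cs}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\oU}{\mathrel{\mathsf{U}}}
\newcommand{\oR}{\mathrel{\mathsf{R}}}

\begin{document}

\title{Model Checking Flat Freeze LTL by Crossing Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{One-counter automata, parameterised tests, reachability,
Freeze LTL, crossing sequences}

\begin{abstract}
Freeze LTL extends linear temporal logic with registers that store and
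compare data values. Lechner, Mayr, Ouaknine, Pouly and Worrell showed
that its flat fragment can be model checked on one-counter automata,
by deciding reachability and repeated reachability in the presence of
parameterised equality and disequality tests. Their proof goes through
Presburger arithmetic, and a later proof by Bollig, Quaas and Sangnier
goes through alternating two-way automata. In this paper we give a
short proof that needs neither. If a computation crosses two counter
levels in the same way and no parameter lies between them, then the
band between the levels can be removed. The pigeonhole principle now
bounds the parameters and the counter together, and what remains is a
search in a finite graph.
\end{abstract}

\maketitle

\section{Introduction}

A computation of a one-counter automaton is a \emph{data word}: each
position carries a control state, drawn from a finite set, and a
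counter value, drawn from an infinite one. Freeze LTL~\cite{DL09}
speaks about such words by adding registers to Linear Temporal Logic.
The operator $\downarrow_x$ copies the counter into register $x$, and
the atom $\uparrow_x$ says that the counter agrees with $x$. For
instance,
\begin{equation}\label{eq:example}
  \mathsf{F}\,{\downarrow_x}\,\mathsf{G}\,\mathsf{F}\,
  (v\wedge{\uparrow_x})
\end{equation}
holds if state $v$ is visited infinitely often with one and the same
counter value.

Model checking Freeze LTL on one-counter automata is
undecidable~\cite{DLS10}. Demri and Sangnier~\cite{DS10} therefore
considered \emph{flat} formulas, such as~\eqref{eq:example}, in which
each binder needs to be evaluated at most once. A register of a flat
formula behaves like an unknown constant. Model checking thus reduces
to repeated reachability for one-counter automata that test the
counter for equality and disequality with existentially quantified
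parameters. The decidability of that problem was left open
in~\cite{DS10}.

Lechner, Mayr, Ouaknine, Pouly and Worrell~\cite{LMOPW18} proved it
decidable. They bring paths into a normal form by a terminating
rewriting system, bound the length of normal forms, and encode these
in Presburger arithmetic. The simplest earlier proof known to us is
that of Bollig, Quaas and Sangnier~\cite{BQS19}. They pass to unit
updates, reduce repeated reachability to reachability, encode
parameter valuations as infinite words, and simulate the counter by an
alternating two-way automaton on these words. Decidability then comes
from the emptiness theorem for such automata~\cite{Serre06}. From the
same construction they extract a bound on the parameters and show that
model checking is NEXPTIME-complete.

Our contribution is a direct proof of the theorem of~\cite{LMOPW18}.
It consists of one operation on computations, which removes a band of
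counter values (Lemma~\ref{lem:band}), and one application of the
pigeonhole principle (Lemma~\ref{lem:small}). It works on the given
automaton, with arbitrary integer updates, and invokes no other
decidability result. The usual translation of LTL into B\"uchi
automata is used only to pass from the logic to the reachability
problem.

The ingredients have a history. Cutting and pasting along crossing
sequences is the classical method of Rabin and Scott~\cite{RS59} and
Hennie~\cite{Hennie65} for machines with a two-way head. The view of
the counter as such a head appears in~\cite{Serre06,BQS19}, and
\cite{BQS19} already shows that small parameter values suffice. The
division of infinite computations into those that loop and those that
diverge is standard, and is used in~\cite[Section~4]{LMOPW18}. What we
add is the observation that crossing sequences, applied to the counter
values themselves, make the intermediate formalisms unnecessary.
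Related problems that we do not treat include parameterised
updates~\cite{HKOW09,GH20} and the synthesis of parameters for which
\emph{all} computations are correct~\cite{PR22}.

\section{Preliminaries}

\subsection{One-Counter Automata with Parameterised Tests}

We use the model of~\cite{LMOPW18}. A \emph{one-counter automaton}
(1-CA) \emph{with parameterised tests} is a tuple
$\cC=(V,E,X,\lambda,\tau)$. Here $V$ and $X$ are finite sets of
\emph{states} and \emph{parameters}, and $E\subseteq V\times V$ is a
set of \emph{edges}. The label $\lambda(e)$ of an edge is either an
update $\add(a)$ with $a\in\Z$, in which case $\weight(e)=a$, or an
equality test $\eq(z)$ with $z\in\N\cup X$, in which case
$\weight(e)=0$. Each state $v$ has a finite set
$\tau(v)\subseteq\N\cup X$ of disequality tests. When $X=\emptyset$ we
speak simply of a 1-CA.

A \emph{configuration} is a pair $(v,c)\in V\times\N$. A
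\emph{transition} is a step $(v,c)\xrightarrow{e}(v',c')$ between
configurations, with $e=(v,v')\in E$ and $c'=c+\weight(e)$. A
\emph{computation} is a finite or infinite sequence of consecutive
transitions. An \emph{empty} computation consists of a single
configuration.

A \emph{valuation} is a map $\nu:X\to\N$, extended to constants by
$\nu(a)=a$. A computation is \emph{$\nu$-valid} if
\begin{itemize}
\item $c\neq\nu(z)$ for each of its configurations $(v,c)$ and each
  $z\in\tau(v)$, and
\item $c=\nu(z)$ whenever it takes an edge labelled $\eq(z)$ with
  counter value $c$.
\end{itemize}

Fix an initial configuration $(v_0,c_0)$. In the \emph{reachability}
problem we are given a target configuration, and must decide whether
for some $\nu$ a $\nu$-valid computation leads to it from $(v_0,c_0)$.
In the \emph{generalised repeated control-state reachability} problem
we are given sets $F_1,\ldots,F_n\subseteq V$, and must decide whether
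for some $\nu$ an infinite $\nu$-valid computation from $(v_0,c_0)$
visits every $F_k$ infinitely often. We call the case $n=1$
\emph{repeated reachability}.

\subsection{Flat Freeze LTL on One-Counter Automata}

Registers will become parameters, so we denote the set of registers by
$X$ too. Formulas of \emph{Freeze LTL} have the form
\[
  \varphi ::= v \mid {\uparrow_x} \mid \neg\varphi \mid
  \varphi\wedge\varphi \mid \mathsf{X}\,\varphi \mid
  \varphi\oU\varphi \mid {\downarrow_x}\varphi
  \qquad (v\in V,\ x\in X).
\]
They are evaluated at a position $i$ of an infinite computation
$(v_0,c_0)\to(v_1,c_1)\to\cdots$, under a valuation $\nu$. The atom
$v$ holds if $v_i=v$, and $\uparrow_x$ holds if $c_i=\nu(x)$. The
formula ${\downarrow_x}\varphi$ holds if $\varphi$ holds at $i$ under
$\nu[x\mapsto c_i]$. The other connectives have their LTL meaning.

In a \emph{sentence}, every $\uparrow_x$ lies under a binder
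$\downarrow_x$, so that $\nu$ is irrelevant. A formula is \emph{flat}
if, for each occurrence of a subformula $\varphi_1\oU\varphi_2$, there
is no binder in $\varphi_1$ when the occurrence is under an even
number of negations, and none in $\varphi_2$ when it is under an odd
number. The (existential) \emph{model checking} problem is to decide,
for a 1-CA, a configuration $(v_0,c_0)$ and a flat sentence $\varphi$,
whether $\varphi$ holds at position $0$ of some valid infinite
computation from $(v_0,c_0)$.

The following reduction is due to Demri and
Sangnier~\cite[Theorem~15]{DS10}, and is the starting point of both
earlier proofs. We include a proof for completeness;
Sections~\ref{sec:crossing} and~\ref{sec:reach} can be read without
it.

\begin{prop}[Registers as parameters]\label{prop:reduction}
Model checking flat Freeze LTL on 1-CA reduces, in exponential time,
to repeated reachability for 1-CA with parameterised tests.
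\end{prop}

\begin{proof}
Give each binder of $\varphi$ its own register, and push negations to
the atoms using $\vee$ and the dual $\mathsf{R}$ of $\mathsf{U}$.
Recall that $\psi_1\oR\psi_2$ holds if $\psi_2$ holds either forever,
or up to and including a position where $\psi_1$ holds. By flatness,
no binder now occurs in the left argument of $\mathsf{U}$ or the right
argument of $\mathsf{R}$. Let $\psi^\circ$ be the result of replacing
every ${\downarrow_x}\theta$ in $\psi$ by ${\uparrow_x}\wedge\theta$.
We claim that a computation satisfies $\varphi$ if and only if it
satisfies $\varphi^\circ$ under some valuation.

One direction holds because ${\uparrow_x}\wedge\theta$ implies
${\downarrow_x}\theta$ and all connectives above the literals are
monotone. For the other, we show by induction that if a subformula
$\psi$ holds at $i$ under $\nu$, then $\psi^\circ$ holds at $i$ after
changing $\nu$ only on registers bound in $\psi$. For literals there
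is nothing to do. For ${\downarrow_x}\theta$, set $x$ to $c_i$ and
apply the hypothesis to $\theta$, which does not bind $x$. For any
other connective, an argument containing a binder is required to hold
at no more than one position, and we apply the hypothesis there. The
changes do not interfere, since a register bound in one argument does
not occur in the other.

Now $\varphi^\circ$ is an LTL formula over the propositions $v$ and
$\uparrow_x$. By~\cite{VW94} we can construct in exponential time a
B\"uchi automaton over $V\times2^X$, with initial state $q_0$, that
accepts exactly the models of $\varphi^\circ$. Form a product with
states $(v,q)$, where $\tau(v,q)=\tau(v)$. For each edge $e=(v,v')$
and each move of the B\"uchi automaton from $q$ to $q'$ on a letter
$(v,S)$, join $(v,q)$ to $(v',q')$ by a path through fresh states. The
path takes $\add(0)$ into a state with disequality tests
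$X\setminus S$, then $\eq(x)$ for every $x\in S$, and finally
$\lambda(e)$. Under $\nu$, it can be taken with counter value $c$
precisely when $e$ can and $S=\{x:\nu(x)=c\}$. Start from
$((v_0,q_0),c_0)$, and let $F_1$ consist of the pairs $(v,q)$ with $q$
accepting.
\end{proof}

\section{Crossing Sequences for Computations}\label{sec:crossing}

In this section we record how a computation passes each counter level.
Lemma~\ref{lem:count} bounds the number of possible records.
Lemma~\ref{lem:band} shows that two levels with the same record can be
glued together, discarding everything between them.

Fix $\cC=(V,E,X,\lambda,\tau)$ and $(v_0,c_0)$. Let $K$ be the largest
of $c_0$ and the constants in the tests of $\cC$, and let
\[ W=\sum_{e\in E}|\weight(e)|. \]
A transition $(v,c)\xrightarrow{e}(v',c')$ \emph{crosses} level
$i\in\N$ if exactly one of $c$ and $c'$ is at most $i$. The
\emph{crossing sequence} $\cs_i(\pi)$ of a finite computation $\pi$
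lists, in order, the pairs $(e,c-i)$ for the transitions of $\pi$ that
cross~$i$.

\begin{lem}[Counting crossing sequences]\label{lem:count}
As $i$ ranges over $\N$ and $\pi$ over the finite computations that
repeat no transition, $\cs_i(\pi)$ takes at most $(W+1)^W$ values.
\end{lem}

\begin{proof}
An edge $e$ crosses $i$ for at most $|\weight(e)|$ offsets $c-i$,
namely those in $(-\weight(e),0]$ if its weight is positive and those
in $(0,-\weight(e)]$ if it is negative. So all crossing sequences are
words over one alphabet of $W$ letters. Given $i$, a letter determines
its transition. Hence no letter is repeated, and the length is at most
$W$.
\end{proof}

For $K\leqslant i<j$, define $h:\N\setminus(i,j]\to\N$ by
\[
  h(c)=\begin{cases}
    c & \text{if } c\leqslant i,\\
    c-(j-i) & \text{if } c>j.
  \end{cases}
\]
This map is strictly increasing and fixes $0,\ldots,K$.

\begin{lem}[Removing a band]\label{lem:band}
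Let $K\leqslant i<j$, and let $\pi$ be a $\nu$-valid computation from
$(v,c)$ to $(v',c')$ with $\cs_i(\pi)=\cs_j(\pi)$. Suppose that
$(i,j]$ contains neither $c$, nor $c'$, nor any element of $\nu(X)$.
Then there is an $(h\circ\nu)$-valid computation $\rho$ from
$(v,h(c))$ to $(v',h(c'))$ whose counter values are all images under
$h$ of counter values of $\pi$. If $\pi$ is nonempty then so is
$\rho$.
\end{lem}

\begin{proof}
Cut $\pi$ in two ways, at the transitions $t_k$ that cross $i$ and at
the transitions $t'_k$ that cross $j$:
\[
  \pi\;=\;\pi_0\,t_1\,\pi_1\cdots t_m\,\pi_m
     \;=\;\pi'_0\,t'_1\,\pi'_1\cdots t'_m\,\pi'_m .
\]
Equality of the crossing sequences says that $t_k$ is $t'_k$ lowered
by $j-i$. The pieces $\pi_k$ lie alternately in $[0,i]$ and above $i$,
and the pieces $\pi'_k$ alternately in $[0,j]$ and above $j$. Both
alternations begin on the same side, because $c\notin(i,j]$. We can
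therefore put
\[
  \rho=\rho_0\,t_1\,\rho_1\cdots t_m\,\rho_m,
  \qquad
  \rho_k=\begin{cases}
    \pi_k & \text{if $\pi_k$ lies in $[0,i]$},\\
    \pi'_k\text{ lowered by }j-i & \text{if $\pi'_k$ lies above $j$}.
  \end{cases}
\]
In either case $\rho_k$ starts where $t_k$ ends (if $k>0$) and ends
where $t_{k+1}$ starts (if $k<m$), so $\rho$ is a computation. In
either case $\rho_k$ is also the image under $h$ of a piece of $\pi$.
This gives the claims about the endpoints and counter values of
$\rho$. Moreover $\rho$ is nonempty if $m>0$, and has the same length
as $\pi$ if $m=0$.

It remains to check the tests. Since $h$ is injective and fixes the
constants, we have $b=\nu(z)$ if and only if $h(b)=(h\circ\nu)(z)$,
for every $b\notin(i,j]$ and every $z$ that occurs in a test. Thus
each $\rho_k$ is $(h\circ\nu)$-valid. The pieces $\rho_k$ contain all
configurations of $\rho$, and the transitions $t_k$ have nonzero
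weight, so they carry no equality test.
\end{proof}

\begin{exa}
Suppose that $u$ has a loop $e$ of weight $2$, that $v$ has a loop
$e'$ of weight $-3$, and that an edge from $u$ to $v$ is labelled
$\eq(x)$. For $\nu(x)=12$ there is a valid computation from $(u,0)$ to
$(v,0)$ with counter values
\[ 0,2,4,6,8,10,12,12,9,6,3,0 . \]
Levels $1$ and $7$ both have crossing sequence $(e,-1)(e',2)$.
Removing the band $(1,7]$ leaves $0,2,4,6,6,3,0$, which is valid when
$x$ has value $6$. The ascent and the descent are shortened by the
same amount, with no need to examine the cycles that they use.
\end{exa}

\section{Repeated Reachability with Parameterised Tests}
\label{sec:reach}

In this section we represent infinite computations by finite
witnesses, and use Lemma~\ref{lem:band} to make the witnesses small.

Fix $F\subseteq V$. A \emph{lasso} $(\nu,\alpha,\beta)$ consists of a
valuation $\nu$, a $\nu$-valid computation $\alpha$ from $(v_0,c_0)$
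to some $(f,d)$ with $f\in F$, and a nonempty $\nu$-valid computation
$\beta$ from $(f,d)$ to some $(f,d')$, such that either
\begin{enumerate}
\item[(a)] $d=d'$, or
\item[(b)] $d<d'$ and $\beta$ stays strictly above $K$ and every
  element of $\nu(X)$.
\end{enumerate}
Its \emph{height} is the largest of $K$, the elements of $\nu(X)$, and
the counter values of $\alpha$ and $\beta$.

\begin{lem}[Finite witnesses]\label{lem:lasso}
A lasso exists if and only if, for some $\nu$, an infinite $\nu$-valid
computation from $(v_0,c_0)$ visits $F$ infinitely often.
\end{lem}

\begin{proof}
Given a lasso, follow $\alpha$ and then repeat the edges of $\beta$
forever. In case~(a) this is clearly valid. In case~(b), $\beta$ stays
above every tested value. So it contains no equality test, and remains
valid when shifted upwards.

Conversely, take a $\nu$-valid computation that visits $f\in F$
infinitely often. If some configuration occurs infinitely often, then
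two of its occurrences enclose a configuration $(f,d)$. Thus $(f,d)$
is reachable and lies on a valid cycle, which gives~(a). Otherwise the
counter tends to infinity, and eventually stays above $K$ and
$\nu(X)$. Two later visits to $f$ with increasing counter values
give~(b).
\end{proof}

\begin{lem}[Small witnesses]\label{lem:small}
If a lasso exists, then there is one of height less than
\[ B=K+(|X|+3)(W+1)^{2W}. \]
\end{lem}

\begin{proof}
Choose a lasso $(\nu,\alpha,\beta)$ of least height $H$ and, subject
to this, of least total length. Then neither $\alpha$ nor $\beta$
repeats a transition, since we could delete the part from one
occurrence up to, but excluding, the next. Let $M=\nu(X)\cup\{d,d'\}$,
and associate with each level $i\in[K,H]$ the triple
\[ \bigl(\,|M\cap[0,i]|,\ \cs_i(\alpha),\ \cs_i(\beta)\,\bigr). \]
By Lemma~\ref{lem:count} at most $B-K$ different triples occur.

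Suppose that $H\geqslant B$. Then two levels $i<j$ in $[K,H]$ have the
same triple. The band $(i,j]$ contains no element of $M$, and it lies
above $c_0$. So Lemma~\ref{lem:band} applies to both $\alpha$ and
$\beta$, and yields $(h\circ\nu)$-valid computations $\alpha'$ and
$\beta'$. As $h$ is strictly increasing and fixes $0,\ldots,K$, it
preserves the initial configuration and each of~(a) and~(b). Hence
$(h\circ\nu,\alpha',\beta')$ is a lasso. Its height is at most
$H-(j-i)$, a contradiction.
\end{proof}

\begin{thm}[Deciding the reachability problems]\label{thm:main}
There are algorithms for reachability and for generalised repeated
control-state reachability on 1-CA with parameterised tests.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:lasso} and~\ref{lem:small}, repeated reachability
is decided by trying each of the finitely many valuations
$\nu:X\to[0,B)$, and searching for $\alpha$ and $\beta$ in the finite
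graph of $\nu$-valid transitions on $V\times[0,B)$.

Both problems reduce to repeated reachability in the usual way. For a
target $(v',c')$, add an edge labelled $\eq(c')$ from $v'$ to a new
state $f$ with a loop labelled $\add(0)$, and take $F=\{f\}$. For sets
$F_1,\ldots,F_n$, take $n$ copies of $\cC$ with the same parameters.
Start in the first copy, and redirect the edges that leave $F_k$ in
copy $k$ to the cyclically next copy. Let $F$ be the set $F_1$ of the
first copy.
\end{proof}

Together with Proposition~\ref{prop:reduction}, this gives the result
on the logic.

\begin{cor}[Deciding flat Freeze LTL]
It is decidable whether a given flat Freeze LTL sentence holds on some
valid infinite computation of a given 1-CA from a given configuration.
\end{cor}

\begin{rem}[Complexity]\label{rem:complexity}
Although decidability does not require it, the final search can be
made efficient enough to recover the optimal upper bounds
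of~\cite{BQS19}, where a technique of Galil~\cite{Galil76} is used for
the corresponding step. Below, ``polynomial'' means polynomial in $W$
and the size of the input. The number $B$ has polynomially many bits,
so we can guess $\nu$, $f$, $d$ and $d'$. The existence of $\alpha$
(unless it is empty) and of $\beta$ are then questions of the
following form: are two given configurations joined by a nonempty
valid computation within a given interval of counter values?

To answer this, split all updates into unit steps through fresh states
without tests. For $p<q$, let $T[p,q]$ relate two configurations at
levels in $\{p,q\}$ if a nonempty valid computation within $[p,q]$
joins them. Unit steps cannot skip a level. So for $p_0<\cdots<p_m$,
the analogous relation for $[p_0,p_m]$, on the levels
$p_0,\ldots,p_m$, is the transitive closure of
$\bigcup_kT[p_k,p_{k+1}]$. If $[p,q]$ contains no tested value then,
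up to translation, $T[p,q]$ depends only on $q-p$, and repeated
doubling computes it with logarithmically many such closures. Now let
the $p_k$ be the ends of the given interval, the two given counter
values, and those tested values and their neighbours that lie in the
interval. Each $[p_k,p_{k+1}]$ has length $1$ or contains no tested
value, so the question is answered in polynomial time. (An interval
with a single point is handled directly.)

Both problems of Theorem~\ref{thm:main} are therefore in NP when
updates are written in unary. In the product of
Proposition~\ref{prop:reduction}, both the size and $W$ are at most
exponential, even for binary updates. Hence model checking is in
NEXPTIME.
\end{rem}

\section{Conclusion}

We have derived the decidability theorem of~\cite{LMOPW18} from a
single cut-and-paste operation on counter values. The argument gives
an explicit bound on the parameters and on a witnessing computation,
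and by Remark~\ref{rem:complexity} it loses nothing in complexity.

The proof uses only two properties of tests: their outcomes are
preserved by the increasing map $h$, and they do not vary above the
largest tested value. It therefore applies also to edges of weight
zero that test whether the counter is less than, or greater than, a
constant or parameter, as allowed in~\cite{DS10,BQS19}. It does not
apply to parameterised updates. There $W$ would depend on the
valuation, so that Lemma~\ref{lem:count} gives no uniform bound, and
removing a band could change the weights of the edges themselves.

\end{document}
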